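\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
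\newcommand{\ua}{\underline{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\prsc}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title{Zeros and critical points of Gaussian fields:\\ a short proof of the cumulants asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ancona, Gass, Letendre and Stecconi found the large scale behavior of all the cumulants of the nodal volume, and of the number of critical points, for Gaussian fields with a stationary local scaling limit. We give a short proof of their two main theorems, under the same hypotheses. It rests on one pointwise estimate: up to locally integrable factors, the cumulant Kac--Rice density is bounded by a sum of cyclic products $G(y_1-y_2)\cdots G(y_m-y_1)$, where $G$ is as integrable as the covariance of the field. This estimate comes from Cauchy's inequalities, the symmetry $f \mapsto -f$ and Euler's theorem on closed walks. The asymptotics then follow from Young's inequality and a trace inequality.
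\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Nodal volume of a stationary field in a large domain}

The simplest instance of the problem is the following. Let $1 \leq k \leq d$, and let $f:\R^d \to \R^k$ be a smooth centered stationary Gaussian field whose zero set is a submanifold of dimension $d-k$. Fix a bounded Borel set $\mathcal{B}$, and call $X_R$ the volume of $f^{-1}(0)\cap R\mathcal{B}$. If $f$ decorrelates at infinity, one expects $X_R$ to behave like a sum of $R^d$ independent variables, so that each of its cumulants grows like $R^d$. Less is needed for the moments of $R^{-d/2}(X_R-\E[X_R])$ to have Gaussian limits. Once the variance is understood, it suffices that the $p$-th cumulant be $o(R^{pd/2})$ for $p \geq 3$.

Central Limit Theorems for such variables were first obtained by Wiener chaos expansions, see for example~\cite{KL} for curves and~\cite{Nic} for critical points. The finiteness of the higher moments under general conditions is more recent~\cite{AL23,GS}. For $d=1$, the asymptotics of the cumulants are due to Gass~\cite{Gas23}, after work of Ancona and Letendre~\cite{AL21}. In any dimension they are due to Ancona, Gass, Letendre and Stecconi~\cite{AGLS}. The purpose of this paper is to give a simpler proof of the latter result.

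\subsection{Cumulants asymptotics}

We use the general setting of~\cite{AGLS}. Let $\emptyset \neq \Omega \subset U \subset \R^d$ be open sets such that $\Omega$ lies at positive distance from the complement of $U$, and let $R$ range over an unbounded set $\cR \subset (0,+\infty)$. We are given a centered stationary Gaussian field $f:\R^d \to \R^k$ and centered Gaussian fields $f_R:RU \to \R^k$. Their covariance kernels are $r$ and $r_R$, and we write $\partial^{\alpha,\beta}r(x,y)=\Cov(\partial^\alpha f(x),\partial^\beta f(y))$. With $\cH^{d-k}$ the Hausdorff measure, the variables of interest are the linear statistics
\begin{equation*}
\prsc{\nu_R}{\phi} = \frac{1}{R^d}\int_{f_R^{-1}(0)} \phi\Big(\frac{x}{R}\Big) \dx\cH^{d-k}(x).
\end{equation*}
We write $\kappa(\nu_R)(\phi_1,\dots,\phi_p)$ for the mixed cumulant of $\prsc{\nu_R}{\phi_1},\dots,\prsc{\nu_R}{\phi_p}$, and $\B_L$ for the closed ball of center $0$ and radius $L$ in $\R^d$. The hypotheses depend on an integer $q$ and on $s \in [1,+\infty]$.

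\begin{description}
\item[Regularity, Reg$(q)$.] The sample paths of $f$ and of every $f_R$ are $\cC^q$.

\item[Non-degeneracy, ND$(q)$.] Whenever $y_1,\dots,y_l \in \R^d$ are distinct and $m_1,\dots,m_l$ are positive integers with sum $q+1$, the vector $(\partial^\alpha f(y_i))_{1 \leq i \leq l,\, |\alpha|<m_i}$ has a positive-definite variance.

\item[$\nabla$-non-degeneracy, $\nabla$-ND$(q)$.] For $f=\nabla h$: the same, with $(\partial^\alpha h(y_i))_{1 \leq i \leq l,\, 0<|\alpha|\leq m_i}$.

\item[Local scaling limit, ScL$(q)$.] For every $L>0$ and $|\alpha|,|\beta|\leq q$, as $R \to +\infty$ we have $\partial^{\alpha,\beta}r_R(y+w,y+z) \to \partial^{\alpha,\beta}r(w,z)$, uniformly in $y \in R\Omega$ and $w,z \in \B_L$.

\item[Decay of correlations, DC$(q,s)$.] We have $\Norm{\partial^{\alpha,\beta}r_R(x,y)} \leq g(y-x)$ for all $R$, all $x,y \in RU$ and $|\alpha|,|\beta| \leq q$. Here $g$ is an even bounded function tending to $0$ at infinity, and $x \mapsto \sup_{\Norm{y}\leq \omega}g(x+y)$ is in $L^s(\R^d)$ for some $\omega>0$.
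\end{description}

The next two statements are Theorems~1.7 and~1.8 of~\cite{AGLS}.

\begin{thm}[Cumulants asymptotics for zero sets]
\label{thm: zeros}
Let $p \geq 1$ and $q=2p-1$. Suppose that \textup{Reg}$(\max(2,q))$, \textup{ND}$(q)$ and \textup{ScL}$(q)$ are satisfied, and let $\phi_1,\dots,\phi_p \in L^1(\Omega)\cap L^\infty(\Omega)$.
\begin{enumerate}
\item \label{item: finite} Under \textup{DC}$(q,\infty)$, the cumulant $\kappa(\nu_R)(\phi_1,\dots,\phi_p)$ exists and is finite for all $R$ beyond a threshold $R_p$ which is independent of the $\phi_i$.

\item \label{item: L2} Under \textup{DC}$(q,2)$, and for $p \geq 3$, we have $\kappa(\nu_R)(\phi_1,\dots,\phi_p)=o(R^{-pd/2})$.

\item \label{item: limit} For $p=1$, and for $p \geq 2$ under \textup{DC}$(q,\frac{p}{p-1})$, we have
\begin{equation*}
R^{d(p-1)}\kappa(\nu_R)(\phi_1,\dots,\phi_p) \xrightarrow[R \to +\infty]{} \gamma_p(f)\int_\Omega \phi_1\cdots\phi_p.
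\end{equation*}
The constant $\gamma_p(f) \in \R$ is given in terms of the law of $f$ by Equation~\eqref{eq: gamma}, and $\gamma_1(f)>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Cumulants asymptotics for critical points]
\label{thm: critical}
Suppose that $k=d$, that $f=\nabla h$ and that $f_R=\nabla h_R$, for real centered Gaussian fields $h$ and $h_R$ with $h$ stationary. Then Theorem~\ref{thm: zeros} is valid with $\nabla$-\textup{ND}$(q)$ in place of \textup{ND}$(q)$. In addition, $\gamma_2(f)>0$ under the hypotheses of Item~\ref{item: limit} with $p\geq 2$.
\end{thm}

In~\cite{AGLS} the set $U$ is also assumed to be convex, which we will not need. Moment asymptotics, concentration, a Law of Large Numbers and a functional Central Limit Theorem follow from these theorems by standard arguments, for which we refer to~\cite[Sect.~10]{AGLS}.

\subsection{Strategy of proof}

By the Kac--Rice formula, a cumulant is a sum of integrals against densities $\cF(f_R,x_1,\dots,x_n)$. These may blow up when points collide, and they must be shown to decay when points move apart. In~\cite{AGLS}, a global uniform non-degeneracy result is used to split them into universal singular parts and smooth functions with parameters in Grassmannians. A refined Hadamard lemma bounds the smooth parts by sums over $2$-edge-connected graphs. These sums are then integrated by means of ear decompositions and H\"older--Brascamp--Lieb inequalities. Our proof uses none of these tools. It has three steps.

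\paragraph*{Local estimates.} In a ball of fixed radius, the variance matrix of the $1$-jets of $f_R$ at $p$ points is comparable, as a quadratic form, to that of a Gaussian polynomial. The Kac--Rice densities are then comparable too, and B\'ezout's theorem shows that they are locally integrable. This comparison, and the way we group points into weakly correlated clusters, come from the work of Nazarov and Sodin on Gaussian analytic functions~\cite[Sect.~2 and~3]{NS}. Where they use Cauchy's integral formula, we use Kergin interpolation. The combination of Kergin interpolation with B\'ezout's theorem is due to Gass and Stecconi~\cite{GS}, and~\cite{AGLS} also builds on it.

\paragraph*{The cyclic bound.} We multiply the covariance between each pair of clusters by a complex variable. The density becomes a bounded holomorphic function on a polydisc, whose monomials are indexed by multigraphs on the set of clusters. Only connected graphs occur, because cumulants of independent families vanish. All degrees are even, because the sign of the field on one cluster is irrelevant. Such a graph is a closed walk, and skipping the repeated vertices turns it into a single cycle. This gives Proposition~\ref{prop: cyclic}, which is new as far as we know.

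Independence and parity are already used in~\cite{Gas23,AGLS}, to show that the density and some of its first derivatives vanish on certain subspaces. The gain here comes from applying them to the whole Taylor series. Expansions over connected graphs are familiar from the diagram formula, as in~\cite{BM}. Deriving the decay of truncated correlations from analyticity is an old idea in statistical mechanics~\cite{DIS}, and shortcutting an Euler tour is a standard device for the traveling salesman problem.

\paragraph*{Integration.} The integral of a cyclic product is a convolution power, or the trace of a power of an operator. Young's inequality gives Item~\ref{item: limit}. A Hilbert--Schmidt estimate gives Item~\ref{item: L2}, after a truncation in the spirit of~\cite{BM,Gas23,AGLS}.

\subsection{Organization of the paper}

Section~\ref{sec: KR} recalls the Kac--Rice formula, which is the only result on random zero sets that we take for granted. Sections~\ref{sec: local}, \ref{sec: cyclic} and~\ref{sec: proof} carry out the three steps above, for zero sets and critical points at once. In Section~\ref{sec: critical} we prove that $\gamma_2(f)>0$ for critical points.

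From now on, $p$ and $q=2p-1$ are fixed. We assume Reg$(\max(2,q))$, ScL$(q)$, and either ND$(q)$ (the \emph{general case}) or the setting of Theorem~\ref{thm: critical} with $\nabla$-ND$(q)$ (the \emph{gradient case}). Decay of correlations is assumed only where stated. Constants denoted by $C$ or $C_L$ never depend on $R$ or on the points under consideration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cumulants and Kac--Rice formulas}
\label{sec: KR}

In this section we express cumulants as integrals of densities. We regard these densities as functions of a variance matrix, which is allowed to be complex.

\subsection{Partitions and cumulants}

Let $A$ be a non-empty finite set and $\cP_A$ be the set of its partitions. For a partition $\cJ$ with $|\cJ|$ blocks, set $\mu_\cJ=(-1)^{|\cJ|-1}(|\cJ|-1)!$. The \emph{cumulants} of a family of complex numbers $(m_B)_{B \subset A}$ with $m_\emptyset=1$ are
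\begin{equation}
\label{eq: cumulants}
\kappa_B = \sum_{\cJ \in \cP_B}\mu_\cJ\prod_{J \in \cJ}m_J, \qquad \emptyset \neq B \subset A.
\end{equation}
The mixed cumulant of random variables $(Y_a)_{a \in A}$ is $\kappa_A$ for $m_B=\E[\prod_{b \in B}Y_b]$. The next lemma is classical.

\begin{lem}[Inversion and cancellation]
\label{lem: cumulants}
The relations~\eqref{eq: cumulants} hold if and only if $m_B=\sum_{\cJ \in \cP_B}\prod_{J \in \cJ}\kappa_J$ for all non-empty $B$. If there is $\emptyset \neq A' \subsetneq A$ such that $m_B=m_{B \cap A'}\,m_{B \setminus A'}$ for all $B$, then $\kappa_A=0$.
\end{lem}

\begin{proof}
Take commuting variables $(X_a)_{a \in A}$ with $X_a^2=0$, and set $X^B=\prod_{b \in B}X_b$. The two sets of relations read $\sum \kappa_BX^B=\log(\sum m_BX^B)$ and $\sum m_BX^B=\exp(\sum\kappa_BX^B)$. Under the last hypothesis, $\sum m_BX^B$ is a polynomial in $(X_a)_{a \in A'}$ times a polynomial in the other variables. No monomial of its logarithm involves both groups.
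\end{proof}

\subsection{Kac--Rice densities as holomorphic functions}

The following convention lets us treat our two cases together.

\begin{dfn}[Admissible maps and jets]
In the general case, every $\R^k$-valued map is \emph{admissible}, and $W_1$ is the space of $k \times d$ matrices. In the gradient case, the \emph{admissible} maps are the gradients, and $W_1$ is the space of symmetric $d \times d$ matrices. The \emph{jet} of an admissible map $F$ at $x$ is $j_xF=(F(x),D_xF)$. It lies in the Euclidean space $W=\R^k \times W_1$.
\end{dfn}

Let $T$ be the measure $\delta_0 \otimes \Jac(M)\dx M$ on $W$, where $\Jac(M)=\det(MM^{\mathsf t})^{1/2}$. It is even. Since $\Jac$ is homogeneous of degree $k$, it scales under dilations like the Lebesgue measure of $W$.

Let $S$ be a complex symmetric matrix on $W^A$ whose real part is positive-definite. Then $S$ is invertible, and $\Real(S^{-1})=S^{-1}(\Real S)(S^{-1})^*$ is positive-definite as well. These matrices form a convex open set, on which we take the branch of $\det(S)^{1/2}$ that is positive for real $S$. For $B \subset A$, we write $S_B$ for the principal submatrix corresponding to $W^B$.

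\begin{dfn}[Kac--Rice densities]
With $\fp_S(w)=\det(2\pi S)^{-1/2}\exp(-\frac12 w^{\mathsf t}S^{-1}w)$, we set
\begin{equation*}
\rho(S)=\int_{W^A}\fp_S \dx T^{\otimes A} \qquad \text{and} \qquad \cF(S)=\sum_{\cJ \in \cP_A}\mu_\cJ\prod_{J \in \cJ}\rho(S_J).
\end{equation*}
\end{dfn}

Both functions are holomorphic, because $\fp_S$ has Gaussian decay locally uniformly in $S$.

\begin{lem}[Symmetries and comparison]
\label{lem: rho}
Let $N=\dim W^A$, let $S^0$ be real positive-definite on $W^A$, and set $\Norm{w}_{S^0}=\Norm{(S^0)^{1/2}w}$.
\begin{enumerate}
\item \label{item: symmetries} Let $\emptyset \neq B \subsetneq A$. Changing the sign of the entries of $S$ that link $B$ to $A \setminus B$ does not change $\rho(S)$. If these entries vanish, then $\rho(S)=\rho(S_B)\rho(S_{A \setminus B})$.

\item \label{item: real} If $S$ is real and $c^{-1}S^0 \leq S \leq cS^0$ for some $c\geq 1$, then $\rho(S)\leq c^N\rho(S^0)$.

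\item \label{item: complex} If $|w^{\mathsf t}(S-S^0)w'| \leq \frac13\Norm{w}_{S^0}\Norm{w'}_{S^0}$ for all complex vectors $w$ and $w'$, then $|\rho(S)|\leq 3^{N/2}\rho(S^0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item~\ref{item: symmetries} follows from the evenness of $T$ and Fubini's theorem. The scaling of $T$ gives $\rho(cS^0)=\rho(S^0)$ for all $c>0$. In Item~\ref{item: real} we have $\fp_S \leq c^N\fp_{cS^0}$, and we integrate. In Item~\ref{item: complex}, the matrix $\tilde S=(S^0)^{-1/2}S(S^0)^{-1/2}$ satisfies $\Norm{\tilde S-\Id}\leq\frac13$. Hence $\Norm{\tilde S^{-1}-\Id}\leq \frac12$ and $|\det \tilde S|\geq (2/3)^N$. Thus $|\fp_S|\leq 3^{N/2}\fp_{2S^0}$, and we integrate again.
\end{proof}

\subsection{Kac--Rice formulas for moments and cumulants}

Tuples of points are written $\ux=(x_a)_{a \in A}$, with $\ux_B=(x_b)_{b \in B}$ and $y+\ux=(y+x_a)_{a \in A}$. The set of tuples having two equal entries is $\Delta$. For an admissible centered Gaussian field $F$, let $\Sigma(F,\ux)$ be the variance matrix of $(j_{x_a}F)_{a \in A} \in W^A$. When it is positive-definite, we write $\rho(F,\ux)$ and $\cF(F,\ux)$ for the values of $\rho$ and $\cF$ at this matrix. Then $\rho(F,\ux)$ is the usual Kac--Rice density, that is, the density of $(F(x_a))_{a \in A}$ at $0$ times the expectation of $\prod_a \Jac(D_{x_a}F)$ given that this vector vanishes.

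The next theorem is classical. See~\cite[Prop.~6.5 and~6.12, Thm.~6.2, 6.3, 6.8 and~6.9]{AW}, and also~\cite{AAL}.

\begin{thm}[Bulinskaya Lemma and Kac--Rice formula]
\label{thm: KR}
Let $F$ be an admissible $\cC^2$ centered Gaussian field on an open set $O \subset \R^d$, with $\Sigma(F,\ux)>0$ for all $\ux \in O^n\setminus \Delta$. Almost surely, $0$ is a regular value of $F$. If $Z$ is the restriction of $\cH^{d-k}$ to $F^{-1}(0)$, then for every Borel function $\Phi \geq 0$,
\begin{equation*}
\E\Big[\int_{O^n \setminus \Delta}\Phi \dx Z^{\otimes n}\Big]=\int_{O^n}\Phi(\ux)\rho(F,\ux)\dx\ux.
\end{equation*}
\end{thm}

Set $\cP_A^*=\cP_A$ if $k=d$. If $k<d$, let $\cP_A^*$ contain only the partition into singletons. We write $\cP_p^*$ when $A=\{1,\dots,p\}$. Given functions $(\psi_a)_{a \in A}$ and $K \subset A$, we set $\psi_K=\prod_{a \in K}\psi_a$.

\begin{cor}[Kac--Rice formula for cumulants]
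\label{cor: KR}
Suppose that Theorem~\ref{thm: KR} applies for all $n \leq p$. Let $\psi_1,\dots,\psi_p$ be bounded Borel functions on $O$ and $\psi=\max_i|\psi_i|$. If $\psi(x_1)\cdots\psi(x_n)\cF(F,\ux)$ is integrable on $O^n$ for all $n \leq p$, then the variables $\int\psi_i\dx Z$ are in $L^p$, and their mixed cumulant is
\begin{equation}
\label{eq: KR cumulants}
\sum_{\cK \in \cP_p^*}\int_{O^\cK}\Big(\prod_{K \in \cK}\psi_K(x_K)\Big)\cF(F,\ux)\dx\ux.
\end{equation}
\end{cor}

\begin{proof}
By Lemma~\ref{lem: cumulants}, $\rho(F,\ux)=\sum_{\cJ}\prod_{J \in \cJ}\cF(F,\ux_J)$, so the integrability hypothesis also holds for $\rho$. Sort the tuples of zeros according to which of their entries coincide, noting that $\Delta$ is negligible for the powers of $Z$ if $k<d$. For non-empty $B \subset \{1,\dots,p\}$, Theorem~\ref{thm: KR} gives
\begin{equation*}
\E\Big[\prod_{i \in B}\int\psi_i\dx Z\Big]=\sum_{\cK \in \cP_B^*}\int_{O^\cK}\Big(\prod_{K \in \cK}\psi_K(x_K)\Big)\rho(F,\ux)\dx\ux.
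\end{equation*}
We first use this with every $\psi_i$ replaced by $\psi$, which proves the $L^p$ bound and justifies the signed version. Now expand $\rho$ in terms of $\cF$. Choosing $\cK \in \cP_B^*$ and a partition of $\cK$ amounts to choosing $\cJ \in \cP_B$ and an element of $\cP_J^*$ for each $J \in \cJ$. The moment is therefore $\sum_{\cJ \in \cP_B}\prod_{J \in \cJ}c_J$, where $c_J$ is~\eqref{eq: KR cumulants} with $\cP_J^*$ in place of $\cP_p^*$. By Lemma~\ref{lem: cumulants}, the $c_J$ are the cumulants.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polynomial interpolation and local estimates}
\label{sec: local}

The aim of this section is to control the jets of our fields at $p$ points of a ball, uniformly as the points collide. We write $V_m$ for the space of admissible polynomial maps of degree at most $m$, with the Euclidean norm of the coefficients.

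\subsection{Kergin interpolation}

Let $m \geq 1$ and $\ua=(a_0,\dots,a_m) \in \B_L^{m+1}$, and let $F$ be $\cC^m$ near $\B_L$. Its Kergin interpolant~\cite{Ker,MM} is the polynomial map
\begin{equation}
\label{eq: Kergin}
K_{\ua}F(x)=\sum_{l=0}^m\int D^l_{t_0a_0+\dots+t_la_l}F\,(x-a_0,\dots,x-a_{l-1})\dx t,
\end{equation}
where $\mathrm{d}t$ is the uniform measure of mass $1/l!$ on the simplex $\{t \in [0,1]^{l+1} \mid \sum t_i=1\}$. It depends continuously on $\ua$. If $\ua=(y,\dots,y)$, it is the Taylor polynomial of $F$ of degree $m$ at $y$. The next lemma is known~\cite{Ker,GS}, and we include its short proof.

\begin{lem}[Interpolation of jets]
\label{lem: Kergin}
If $F$ is admissible, then $K_{\ua}F \in V_m$, and $j_x(K_{\ua}F)=j_xF$ at every point $x$ that occurs at least twice in $\ua$.
\end{lem}

\begin{proof}
Both claims are preserved by linear combinations and by limits in $\cC^m(\B_L)$. Polynomials are dense in $\cC^m(\B_L)$ and in $\cC^{m+1}(\B_L)$, and they are spanned by powers of linear forms. So we may take $F(x)=\varphi(\prsc{\xi}{x})e$, with $\varphi$ a polynomial in one variable, $\xi \in \R^d$ and $e \in \R^k$. In the gradient case we approximate the potential, and we may take $e=\xi$.

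By the Hermite--Genocchi formula~\cite{dB}, $\int\varphi^{(l)}(t_0b_0+\dots+t_lb_l)\dx t$ is the divided difference $\varphi[b_0,\dots,b_l]$. With $b_i=\prsc{\xi}{a_i}$, Equation~\eqref{eq: Kergin} is then Newton's formula: $K_{\ua}F(x)=H(\prsc{\xi}{x})e$, where $H$ is the Hermite interpolant of $\varphi$ at $b_0,\dots,b_m$. This map is a gradient if $e=\xi$, and $(H,H')=(\varphi,\varphi')$ at any repeated node.
\end{proof}

\begin{dfn}[Jet functionals]
Let $\cU_L$ be the set of linear forms on admissible maps of the type $u(F)=\sum_{i=1}^p\prsc{w_i}{j_{x_i}F}$, with $w_i \in W$ and $x_i \in \B_L$. We write $\Norm{u}$ for the norm of the restriction of $u$ to $V_q$. Thus $\Norm{u}^2=\Var u(P)$, where $P$ is a standard Gaussian vector in $V_q$.
\end{dfn}

\begin{lem}[Integral representation]
\label{lem: representation}
For every $u \in \cU_L$ there are $\R^k$-valued measures $(\lambda^u_\alpha)_{|\alpha|\leq q}$ on $\B_L$, of total variation at most $C_L\Norm{u}$, such that $u(F)=\sum_\alpha\int\prsc{\partial^\alpha F}{\mathrm{d}\lambda^u_\alpha}$ for every admissible $F$ of class $\cC^q$ near $\B_L$.
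\end{lem}

\begin{proof}
The tuple $\ua=(x_1,x_1,\dots,x_p,x_p)$ has $q+1$ entries, and $u(F)=u(K_{\ua}F)$ by Lemma~\ref{lem: Kergin}. Extend $u_{|V_q}$, with the same norm, to all polynomial maps of degree at most $q$, and apply it under the integrals in~\eqref{eq: Kergin}. Each integrand is a combination of the components of the $\partial^\alpha F$ at a point of $\B_L$, and its coefficients are polynomial maps of norm at most $C_L$.
\end{proof}

For jointly Gaussian, centered, admissible $\cC^q$ fields $F$ and $\tilde F$, and for $u,v \in \cU_L$, Fubini's theorem now gives
\begin{equation}
\label{eq: covariance}
\Cov\big(u(F),v(\tilde F)\big)=\sum_{|\alpha|,|\beta|\leq q}\iint\big\langle \mathrm{d}\lambda^u_\alpha(x),\ \Cov\big(\partial^\alpha F(x),\partial^\beta\tilde F(x')\big)\dx\lambda^v_\beta(x')\big\rangle.
\end{equation}

\subsection{Comparison with a Gaussian polynomial}

For $y \in R\Omega$, set $f_{R,y}=f_R(y+\cdot)$. Given $L$, all these fields are defined near $\B_L$ once $R$ is large. Under DC$(q,s)$, we set
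\begin{equation*}
\bar g_L(x)=\sup_{\Norm{z}<L}g(x+z).
\end{equation*}
This function is even, bounded, lower semi-continuous, and tends to $0$ at infinity. It is in $L^s(\R^d)$, because finitely many balls of radius $\omega$ cover $\B_L$.

\begin{prop}[Uniform local estimates]
\label{prop: local}
For every $L>0$ there are $C_L$ and $R_L$ such that the following holds for all $R \geq R_L$, all $y,y' \in R\Omega$ and all $u,v \in \cU_L$.
\begin{enumerate}
\item \label{item: variance} For $F=f$ and for $F=f_{R,y}$, we have $C_L^{-1}\Norm{u}^2 \leq \Var u(F) \leq C_L\Norm{u}^2$.

\item \label{item: correlation} Under \textup{DC}$(q,\infty)$, we have
\begin{equation*}
\big|\Cov\big(u(f_{R,y}),v(f_{R,y'})\big)\big| \leq C_L\,\bar g_{3L}(y-y')\sqrt{\Var u(f_{R,y})\,\Var v(f_{R,y'})}.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to the lower bound for $f$.}
Equation~\eqref{eq: covariance} gives $\Var u(f)\leq C_L\Norm{u}^2$. With ScL$(q)$, it gives $|\Var u(f_{R,y})-\Var u(f)|\leq \varepsilon_R\Norm{u}^2$, where $\varepsilon_R \to 0$ is independent of $u$ and $y$. With DC$(q,\infty)$, it bounds the covariance in Item~\ref{item: correlation} by $C_L\,\bar g_{3L}(y-y')\Norm{u}\Norm{v}$. So everything follows once we know that $\Var u(f)\geq C_L^{-1}\Norm{u}^2$.

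\smallskip\noindent\emph{Step 2: Compactness.}
If this fails, there are $u_n \in \cU_L$ with $\Norm{u_n}=1$ and $\Var u_n(f)\to 0$. We may assume that the points $x_1^{(n)},\dots,x_p^{(n)}$ defining $u_n$ converge. Let $\cI$ be the partition of $\{1,\dots,p\}$ grouping the indices that have the same limit, and call the limits $(y_I)_{I \in \cI}$. Split $u_n=\sum_{I}u_{n,I}$ accordingly, and let $v_{n,I}$ be the restriction of $u_{n,I}$ to $V_{2|I|-1}$. Let $K_{n,I}$ be the Kergin operator at the points $(x_i^{(n)})_{i \in I}$, each taken twice. By Lemma~\ref{lem: Kergin},
\begin{equation*}
u_n(F)=\sum_{I \in \cI}v_{n,I}(K_{n,I}F)
\end{equation*}
for every admissible $\cC^q$ map $F$. The operators $K_{n,I}$ are uniformly bounded on $V_q$ and $\Norm{u_n}=1$, so $c_n=\max_I\Norm{v_{n,I}}$ is bounded away from $0$. Along a subsequence, the forms $v_{n,I}/c_n$ converge to forms $v_I$ which are not all zero.

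Almost surely, $K_{n,I}f$ converges to the Taylor polynomial $K_If$ of $f$ of degree $2|I|-1$ at $y_I$. Hence $u_n(f)/c_n \to \sum_I v_I(K_If)$, and this limit is almost surely $0$ by Fatou's lemma. But ND$(q)$, or $\nabla$-ND$(q)$, with multiplicities $2|I|$ says precisely that $(K_If)_{I \in \cI}$ is non-degenerate in $\prod_IV_{2|I|-1}$. This is a contradiction.
\end{proof}

\begin{cor}[Local bounds on the densities]
\label{cor: local}
Let $n \leq p$. The function $\rho(f,\cdot)$ is defined on $(\R^d)^n \setminus \Delta$, invariant under $\ux \mapsto y+\ux$, and locally integrable on $(\R^d)^n$. For $R \geq R_L$, $y \in R\Omega$ and $\ux \in (y+\B_L)^n\setminus\Delta$, we have $\Sigma(f_R,\ux)>0$ and $\rho(f_R,\ux)\leq C_L\,\rho(f,\ux)$.
\end{cor}

\begin{proof}
For $\ux \notin \Delta$, the non-degeneracy hypothesis with all multiplicities at least $2$ gives $\Sigma(f,\ux)>0$. The invariance follows from stationarity. For $\ux \in \B_L^n\setminus\Delta$, Proposition~\ref{prop: local}.\ref{item: variance} says that $\Sigma(f,\ux)$, $\Sigma(f_{R,y},\ux)$ and $\Sigma(P,\ux)$ are comparable as quadratic forms, with constants depending only on $L$. So all three are positive-definite, and the three densities are comparable by Lemma~\ref{lem: rho}.\ref{item: real}.

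It remains to see that $\rho(P,\cdot)$ is integrable on $\B_L^n$. By Theorem~\ref{thm: KR}, it suffices to bound $\cH^{d-k}(P^{-1}(0)\cap\B_L)$ by a constant whenever $0$ is a regular value of $P$. At each point of $P^{-1}(0)$, one of the coordinate projections $\R^d \to \R^{d-k}$ has Jacobian at least $\binom{d}{k}^{-1/2}$ on the tangent space, by the Cauchy--Binet formula. In a fiber of a given projection, the points where this happens are non-degenerate solutions of $k$ equations of degree at most $q$ in $k$ unknowns. By B\'ezout's theorem there are at most $q^k$ of them. The area formula then bounds the volume by $\binom{d}{k}^{3/2}q^k(2L)^{d-k}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Eulerian graphs and the cyclic bound}
\label{sec: cyclic}

This section contains the main estimate. We first prove it for a matrix with weakly correlated blocks, then for the fields $f_R$.

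\subsection{Expansion over Eulerian graphs}

Our graphs may have multiple edges but have no loops. A graph is \emph{Eulerian} if it is connected and all its degrees are even; this includes the graph with a single vertex. Let $\cI$ be a finite set and $t=(t_{IJ})$ be numbers indexed by the unordered pairs of distinct elements of $\cI$. For a graph $\Gamma$ with vertex set $\cI$, we write $t^\Gamma$ for the product of the $t_{IJ}$ over the edges of $\Gamma$, counted with multiplicity. In this way, graphs on $\cI$ correspond bijectively to monomials in $t$.

\begin{lem}[Weakly correlated blocks]
\label{lem: Euler}
Let $|A|\leq p$ and $\cI \in \cP_A$. Let $S$ be a real symmetric matrix on $W^A$ with $S_I>0$ for all $I \in \cI$. Suppose that there are $t_{IJ}=t_{JI} \in [0,\frac12]$ such that
\begin{equation}
\label{eq: weak}
|w^{\mathsf t}Sw'| \leq \frac{t_{IJ}}{3p}\Norm{w}_{S_I}\Norm{w'}_{S_J} \qquad \text{for all } I \neq J,\ w \in W^I \text{ and } w' \in W^J.
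\end{equation}
Then $S>0$ and, for some $C$ depending only on $p$ and $d$,
\begin{equation*}
|\cF(S)| \leq C M\sum_\Gamma t^\Gamma, \qquad \text{where} \quad M=\prod_{I \in \cI}\Big(\sum_{\cJ \in \cP_I}\prod_{J \in \cJ}\rho(S_J)\Big)
\end{equation*}
and $\Gamma$ ranges over the Eulerian graphs on $\cI$ whose edges have multiplicity at most $2$.
\end{lem}

\begin{proof}
For complex numbers $\zeta=(\zeta_{IJ})$, let $S(\zeta)$ be obtained from $S$ by multiplying the entries that link $I$ to $J$ by $\zeta_{IJ}/t_{IJ}$, for all $I \neq J$. If $t_{IJ}=0$, these entries are zero and we leave them so. Then $S(t)=S$, and $S^0=S(0)$ is the block-diagonal part of $S$.

\smallskip\noindent\emph{Step 1: Size of the Taylor coefficients.}
A real matrix has the same operator norm over $\R$ and over $\C$, so~\eqref{eq: weak} holds for complex vectors. If all $|\zeta_{IJ}|\leq 1$, the Cauchy--Schwarz inequality gives
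\begin{equation*}
|w^{\mathsf t}(S(\zeta)-S^0)w'| \leq \frac{1}{3p}\sum_{I \neq J}\Norm{w_I}_{S_I}\Norm{w'_J}_{S_J} \leq \frac13\Norm{w}_{S^0}\Norm{w'}_{S^0}.
\end{equation*}
Thus $\Real S(\zeta)\geq\frac23S^0$, and in particular $S>0$. The displayed inequality passes to principal submatrices. By Items~\ref{item: complex} and~\ref{item: symmetries} of Lemma~\ref{lem: rho}, for every non-empty $B \subset A$,
\begin{equation*}
|\rho(S(\zeta)_B)| \leq C\rho(S^0_B)=C\prod_{I \in \cI,\ I \cap B \neq \emptyset}\rho(S_{I \cap B}).
\end{equation*}
Multiplying over the blocks $B$ of a partition of $A$ gives a constant times one of the terms in the expansion of $M$. So $\Phi(\zeta)=\cF(S(\zeta))$ is holomorphic near the closed unit polydisc, and $|\Phi|\leq CM$ on this polydisc. By Cauchy's inequalities, $\Phi(\zeta)=\sum_\Gamma c_\Gamma\zeta^\Gamma$ with $|c_\Gamma|\leq CM$, where the sum is over all graphs on $\cI$.

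\smallskip\noindent\emph{Step 2: Only Eulerian graphs contribute.}
Fix $I \in \cI$. By Lemma~\ref{lem: rho}.\ref{item: symmetries}, changing the sign of $\zeta_{IJ}$ for all $J \neq I$ at once preserves each $\rho(S(\zeta)_B)$, and hence $\Phi$. So $c_\Gamma=0$ if $I$ has odd degree in $\Gamma$.

Now let $\Gamma$ be disconnected, and let $A' \subset A$ be the union of the blocks in one of its components. Restrict $\Phi$ to the subspace where $\zeta_{IJ}=0$ whenever $I \subset A'$ and $J \not\subset A'$. This does not affect the monomial $\zeta^\Gamma$. On this subspace, the numbers $m_B=\rho(S(\zeta)_B)$ satisfy $m_B=m_{B \cap A'}\,m_{B \setminus A'}$ by Lemma~\ref{lem: rho}.\ref{item: symmetries}. By Lemma~\ref{lem: cumulants} the restriction vanishes identically, so $c_\Gamma=0$.

\smallskip\noindent\emph{Step 3: Summation.}
We have shown that $|\cF(S)|=|\Phi(t)|$ is at most $CM$ times the sum of $t^\Gamma$ over all Eulerian graphs. Removing two copies of an edge of multiplicity at least $3$ keeps a graph Eulerian. So we may restrict the sum to multiplicities at most $2$, at the cost of a factor $\prod(1-t_{IJ}^2)^{-1}\leq(4/3)^{p^2}$.
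\end{proof}

\subsection{Cyclic bound for the cumulant density}

Let $\ux=(x_1,\dots,x_n)$ with $n \leq p$. The \emph{base point} of a non-empty $I \subset \{1,\dots,n\}$ is $y_I=x_{\min I}$. Given $L>0$ and an even function $G$ on $\R^d$, we set
\begin{align*}
\Theta(\ux_I) &= \one_{\{\forall i \in I,\ \Norm{x_i-y_I}\leq L\}}\sum_{\cJ \in \cP_I}\prod_{J \in \cJ}\rho(f,\ux_J),\\
\Cyc_m(y_1,\dots,y_m) &= G(y_1-y_2)G(y_2-y_3)\cdots G(y_m-y_1) \quad \text{for } m \geq 2, \qquad \Cyc_1=1.
\end{align*}
By Corollary~\ref{cor: local}, $\Theta$ is translation-invariant and locally integrable. Therefore
\begin{equation}
\label{eq: Theta}
\int\Theta(\ux_I)\prod_{i \in I \setminus\{\min I\}}\mathrm{d}x_i \quad \text{is finite and independent of } y_I.
\end{equation}
Indeed, this integral is constant in $y_I$, and its average over a ball is finite.

\begin{prop}[Cyclic bound]
\label{prop: cyclic}
Assume \textup{DC}$(q,s)$. There are constants $C$, $L$ and $R_p$, and an even, bounded, non-negative Borel function $G \in L^s(\R^d)$, with the following property. For all $R \geq R_p$, $n \leq p$ and $\ux \in (R\Omega)^n\setminus\Delta$, we have $\Sigma(f_R,\ux)>0$ and
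\begin{equation*}
|\cF(f_R,\ux)| \leq \Lambda_n(\ux):=C\sum_{(I_1,\dots,I_m)}\Theta(\ux_{I_1})\cdots\Theta(\ux_{I_m})\,\Cyc_m(y_{I_1},\dots,y_{I_m}),
\end{equation*}
where the sum is over the ordered partitions of $\{1,\dots,n\}$ into any number $m$ of blocks.
\end{prop}

\begin{proof}
\emph{Step 1: Choice of clusters.}
This is the merging procedure of~\cite[Sect.~3]{NS}. Let $C_L$ and $R_L$ be the constants of Proposition~\ref{prop: local}. Set $L_1=1$. Given $L_j$, choose $L_{j+1}>L_j$ such that
\begin{equation*}
3p\,C_{L_j}\,\bar g_{3L_j}(z)\leq\tfrac12 \qquad \text{whenever } \Norm{z}>L_{j+1}-L_j.
\end{equation*}
We take $L=L_p$, and $R_p \in \cR$ larger than $R_{L_1},\dots,R_{L_p}$.

Given $\ux$, start at stage $1$ with the partition into singletons. At stage $j$, each point is within distance $L_j$ of the base point of its block. If two blocks have base points at distance at most $L_{j+1}-L_j$, merge them and go to stage $j+1$; the previous property is preserved. Otherwise, stop. The procedure stops at some stage $j \leq n$, with a partition $\cI$ such that
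\begin{equation*}
t_{IJ}:=3p\,C_{L_j}\,\bar g_{3L_j}(y_I-y_J)\leq\tfrac12 \qquad \text{for all } I \neq J \text{ in } \cI.
\end{equation*}

Let $S=\Sigma(f_R,\ux)$. Its diagonal blocks $S_I$ are positive-definite by Corollary~\ref{cor: local}, and~\eqref{eq: weak} is Proposition~\ref{prop: local}.\ref{item: correlation}. So Lemma~\ref{lem: Euler} applies, and $S>0$. By Corollary~\ref{cor: local} again, $M \leq C\prod_{I \in \cI}\Theta(\ux_I)$. If $\cI$ has a single block, this is the desired bound. Suppose that it has $m \geq 2$ blocks.

\smallskip\noindent\emph{Step 2: From closed walks to cycles.}
Let $\vartheta=\bar g_{3L}$, so that $t_{IJ}\leq C\vartheta(y_I-y_J)$, and define
\begin{equation*}
G(z)=\sup\big\{\vartheta(z_1)\cdots\vartheta(z_l) \;\big|\; 1 \leq l \leq p^2,\ z_1+\dots+z_l=z\big\}.
\end{equation*}
This function is even and bounded. It is lower semi-continuous, as a supremum of non-negative multiples of translates of $\vartheta$.

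Let $\Gamma$ be one of the finitely many graphs in Lemma~\ref{lem: Euler}. It has at most $p^2$ edges. By Euler's theorem, some closed walk uses each of them exactly once, and this walk visits every vertex. Number the blocks $I_1,\dots,I_m$ in the order of their first visits, and set $I_{m+1}=I_1$. Cutting at these visits splits the walk into $m$ pieces, the $i$-th of which goes from $I_i$ to $I_{i+1}$. The product of the $\vartheta(y_I-y_J)$ along this piece is at most $G(y_{I_i}-y_{I_{i+1}})$. Hence $t^\Gamma\leq C\Cyc_m(y_{I_1},\dots,y_{I_m})$, which proves the bound.

\smallskip\noindent\emph{Step 3: Integrability of $G$.}
We may assume that $s<+\infty$. Let $\tilde\vartheta=\bar g_{3L+p^2} \in L^s(\R^d)$, so that $\vartheta(z)\leq\tilde\vartheta(z+w)$ when $\Norm{w}\leq p^2$. If $z=z_1+\dots+z_l$ with $l \leq p^2$, then for all $w_1,\dots,w_{l-1}\in\B_1$,
\begin{equation*}
\vartheta(z_1)\cdots\vartheta(z_l)\leq\tilde\vartheta(z_1+w_1)\cdots\tilde\vartheta(z_{l-1}+w_{l-1})\,\tilde\vartheta(z_l-w_1-\dots-w_{l-1}).
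\end{equation*}
Raise this to the power $s$ and average over the $w_i$. The result is at most $\Vol(\B_1)^{1-l}$ times the convolution power $(\tilde\vartheta^s)^{*l}(z)$. So $G^s\leq C\sum_{l \leq p^2}(\tilde\vartheta^s)^{*l}$, which is integrable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm: zeros}: cumulants asymptotics}
\label{sec: proof}

We now integrate the cyclic bound. The arguments apply to the general case and to the gradient case alike. Choose bounded Borel representatives of the $\phi_i$; by Theorem~\ref{thm: KR} with $n=1$, the choice is almost surely irrelevant. Extend them by $0$ outside $\Omega$, and set $\psi=\max_i|\phi_i|$ and $\psi_R=\psi(\cdot/R)$. In this section, $C$ may depend on the $\phi_i$.

\subsection{Finiteness of the cumulants}

\begin{proof}[Proof of Theorem~\ref{thm: zeros}.\ref{item: finite}]
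Let $R \geq R_p$ and $n \leq p$. In each term of $\Lambda_n$, bound $\psi_R$ by $\Norm{\psi}_\infty$ at the points that are not base points, and integrate these points out using~\eqref{eq: Theta}. Proposition~\ref{prop: cyclic} gives
\begin{equation}
\label{eq: reduction}
\int_{(R\Omega)^n}\psi_R(x_1)\cdots\psi_R(x_n)\,|\cF(f_R,\ux)|\dx\ux \leq C\sum_{m=1}^n\cT_m(R),
\end{equation}
where
\begin{equation*}
\cT_m(R)=\int_{(\R^d)^m}\psi_R(y_1)\cdots\psi_R(y_m)\Cyc_m(\uy)\dx\uy.
\end{equation*}
These integrals are finite, since $G$ is bounded and $\psi_R$ is integrable. So Corollary~\ref{cor: KR} applies to $f_R$ on $R\Omega$. The variables $\prsc{\nu_R}{\phi_i}$ are in $L^p$, and
\begin{equation}
\label{eq: kappa}
\kappa(\nu_R)(\phi_1,\dots,\phi_p)=\frac{1}{R^{pd}}\sum_{\cK \in \cP_p^*}\int_{(R\Omega)^\cK}\Big(\prod_{K \in \cK}\phi_K\Big(\frac{x_K}{R}\Big)\Big)\cF(f_R,\ux)\dx\ux.\qedhere
\end{equation}
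\end{proof}

\subsection{Upper bound for square-integrable correlations}

\begin{proof}[Proof of Theorem~\ref{thm: zeros}.\ref{item: L2}]
Here $G \in L^2(\R^d)$ and $p \geq 3$. By~\eqref{eq: reduction} and~\eqref{eq: kappa}, it suffices to show that $\cT_m(R)=o(R^{pd/2})$ for $m \leq p$. This is clear for $\cT_1(R)=R^d\Norm{\psi}_1$.

Let $\cA_R$ be the operator on $L^2(\R^d)$ with kernel $\psi_R(y)^{1/2}G(y-y')\psi_R(y')^{1/2}$. Its Hilbert--Schmidt norm satisfies $\Norm{\cA_R}_{\mathrm{HS}}^2\leq R^d\Norm{\psi}_1\Norm{\psi}_\infty\Norm{G}_2^2$. For $\ell>0$, split $G$ into $G\one_{\B_\ell}$ and $G\one_{\R^d\setminus\B_\ell}$. Young's inequality for the first part, and the Hilbert--Schmidt bound for the second, give
\begin{equation*}
\Norm{\cA_R}_{\mathrm{op}}\leq\Norm{\psi}_\infty\Norm{G\one_{\B_\ell}}_1+CR^{d/2}\Norm{G\one_{\R^d\setminus\B_\ell}}_2.
\end{equation*}
Letting $R \to +\infty$ and then $\ell \to +\infty$, we get $\Norm{\cA_R}_{\mathrm{op}}=o(R^{d/2})$. For $m \geq 2$,
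\begin{equation*}
\cT_m(R)=\Tr(\cA_R^m)\leq\Norm{\cA_R}_{\mathrm{HS}}^2\Norm{\cA_R}_{\mathrm{op}}^{m-2}.
\end{equation*}
This is $O(R^d)$ if $m=2$, and $o(R^{md/2})$ if $3 \leq m \leq p$. In both cases it is $o(R^{pd/2})$.
\end{proof}

\subsection{Exact asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm: zeros}.\ref{item: limit}]
For $n \leq p$ we consider tuples $\uz=(z_1,\dots,z_n)$ with $z_1=0$, and we write $\mathrm{d}\uz=\mathrm{d}z_2\cdots\mathrm{d}z_n$. For $n=1$, integrating in $\uz$ means evaluating at $0$. Fix $\uz \notin \Delta$. By ScL$(q)$, the matrix $\Sigma(f_R,Ry+\uz)$ converges to $\Sigma(f,\uz)>0$ uniformly in $y \in \Omega$. Since $\cF$ is continuous,
\begin{equation}
\label{eq: pointwise}
\sup_{y \in \Omega}\big|\cF(f_R,Ry+\uz)-\cF(f,\uz)\big|\xrightarrow[R \to +\infty]{}0.
\end{equation}

\noindent\emph{Case $p=1$.}
For large $R$, we have just seen that $\Sigma(f_R,x)>0$ on $R\Omega$. Theorem~\ref{thm: KR} and~\eqref{eq: pointwise} give $\E[\prsc{\nu_R}{\phi_1}]=\int_\Omega\phi_1(y)\rho(f_R,Ry)\dx y \to \rho(f,0)\int_\Omega\phi_1$. Moreover $\gamma_1(f)=\rho(f,0)$ is positive, as the integral of a positive function against the non-zero measure $T$.

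\smallskip\noindent\emph{Case $p \geq 2$.}
For $2 \leq m \leq p$, we have $G \in L^{\frac{p}{p-1}}\cap L^\infty\subset L^{\frac{m}{m-1}}$. If one variable of $\Cyc_m$ is fixed, its integral over the others is $G^{*m}(0)$. By Young's inequality, this is at most $\Norm{G}_{m/(m-1)}^m$. The point $z_1$ is always a base point, so~\eqref{eq: Theta} yields
\begin{equation*}
\int\Lambda_n(\uz)\dx\uz<+\infty \qquad \text{for all } n \leq p.
\end{equation*}
Since $\Omega$ is open and $\Lambda_n$ is translation-invariant, \eqref{eq: pointwise} also gives $|\cF(f,\uz)|\leq\Lambda_n(\uz)$.

Let $\cK=\{K_1,\dots,K_n\}\in\cP_p^*$. After the substitution $\ux=Ry+\uz$, the corresponding integral in~\eqref{eq: kappa}, divided by $R^d$, becomes
\begin{equation*}
\int\bigg(\int_\Omega\Big(\prod_{i=1}^n\phi_{K_i}\Big(y+\frac{z_i}{R}\Big)\Big)\cF(f_R,Ry+\uz)\dx y\bigg)\dx\uz,
\end{equation*}
where the integrand is $0$ unless $Ry+\uz \in (R\Omega)^n$. The inner integral is bounded by $C\Lambda_n(\uz)$. The $\phi_{K_i}$ are bounded and translations are continuous in $L^1$, so for fixed $\uz$ the product converges to $\phi_1\cdots\phi_p$ in $L^1(\mathrm{d}y)$. By~\eqref{eq: pointwise}, the inner integral tends to $\cF(f,\uz)\int_\Omega\phi_1\cdots\phi_p$ for all $\uz \notin \Delta$. Dominated convergence gives the result, with
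\begin{equation}
\label{eq: gamma}
\gamma_p(f)=\sum_{\cK \in \cP_p^*}\int_{(\R^d)^{|\cK|-1}}\cF\big(f,(0,z_2,\dots,z_{|\cK|})\big)\dx z_2\cdots\mathrm{d}z_{|\cK|}.\qedhere
\end{equation}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The case of critical points}
\label{sec: critical}

The previous sections cover gradient fields, so only the positivity of $\gamma_2(f)$ is left in Theorem~\ref{thm: critical}. This fact is due to Gass~\cite{Gas25} and is quoted in~\cite{AGLS}. For completeness we give a direct proof. It follows his idea of studying the second Wiener chaos on the spectral side.

We need the weighted Kac--Rice formula~\cite[Thm.~6.4]{AW}. Let $N_R$ be the number of zeros of $f$ in $[0,R]^d$, and let $Y$ be a centered real variable which is jointly Gaussian with $f$. With $S=\Sigma(f,0)$, the formula reads
\begin{equation}
\label{eq: weighted}
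\E[N_RY^2]=\int_{[0,R]^d}\int_W\E[Y^2\mid j_xf=w]\,\fp_S(w)\dx T(w)\dx x.
\end{equation}
It is stated in~\cite{AW} for bounded continuous weights, and extends to $Y^2$ by monotone convergence.

\begin{proof}[End of the proof of Theorem~\ref{thm: critical}]
The hypotheses of Item~\ref{item: limit} for some $p \geq 2$ imply those for $p=2$. By ScL$(q)$, the bound in DC$(q,2)$ also holds for $r$. So Item~\ref{item: limit} applies with $f_R=f$ and $U=\Omega=\R^d$, and $R^{-d}\Var N_R\to\gamma_2(f)$. We bound this variance from below by testing $N_R$ against a quadratic functional of $h$.

\smallskip\noindent\emph{Step 1: Covariance with a square.}
Let $c(x)=\E[Y\,j_xf]\in W$. By~\eqref{eq: weighted} and Gaussian regression, $\Cov(N_R,Y^2)=\int_{[0,R]^d}\cQ(c(x))\dx x$, where
\begin{equation*}
\cQ(c)=\int_W\big(\prsc{S^{-1}c}{w}^2-\prsc{S^{-1}c}{c}\big)\fp_S(w)\dx T(w).
\end{equation*}
The covariance function of $h$ is even, so its third derivatives vanish at $0$. Hence $f(0)$ and $D_0f$ are independent. Let $S'=\Var f(0)$. As $T$ is carried by $\{0\}\times W_1$, there is a quadratic form $\cQ_1$ on $W_1$ such that
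\begin{equation*}
\cQ(b,M)=-\gamma_1(f)\prsc{(S')^{-1}b}{b}+\cQ_1(M) \qquad \text{for all } (b,M)\in\R^d\times W_1.
\end{equation*}
The even polynomial $\Pi(\xi)=\cQ(\xi,\xi\xi^{\mathsf t})$ has a non-zero part of degree $2$. So $\Pi \neq 0$ almost everywhere.

\smallskip\noindent\emph{Step 2: Choice of the functional.}
The spectral measure of $h$, multiplied by $\Norm{\xi}^2$, has Fourier transform $\Tr r(0,\cdot)$, which is a non-zero element of $L^2(\R^d)$. So this measure has an even density $\sigma$ on $\R^d\setminus\{0\}$, which is locally square-integrable there and is not almost everywhere zero. Choose a symmetric compact set $E\subset\R^d\setminus\{0\}$ of positive measure on which $\sigma>0$ and $\Pi$ has a constant non-zero sign.

Let $\tilde h$ be the part of the spectral representation of $h$ with frequencies in $E$. It is a smooth real field, jointly Gaussian with $h$, and
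\begin{equation*}
\E[h(x)\tilde h(y)]=\E[\tilde h(x)\tilde h(y)]=\tilde r(x-y), \qquad \text{where} \quad \tilde r(x)=\int_Ee^{i\prsc{\xi}{x}}\sigma(\xi)\dx\xi.
\end{equation*}
The function $\tilde r$ and its derivatives are in $L^2(\R^d)$. So $\cQ(j_x\nabla\tilde r)$ is integrable in $x$, and Plancherel's theorem gives
\begin{equation*}
a:=\int_{\R^d}\cQ(j_x\nabla\tilde r)\dx x=(2\pi)^d\int_E\Pi(\xi)\sigma(\xi)^2\dx\xi\neq0.
\end{equation*}
Set $\tilde N_R=\int_{[0,R]^d}\tilde h(y)^2\dx y$. Then $\Var\tilde N_R\leq2R^d\Norm{\tilde r}_2^2$. Step~1 with $Y=\tilde h(y)$ gives
\begin{equation*}
\Cov(N_R,\tilde N_R)=\iint_{[0,R]^d\times[0,R]^d}\cQ(j_{x-y}\nabla\tilde r)\dx x\dx y=aR^d+o(R^d).
\end{equation*}
By the Cauchy--Schwarz inequality, $\gamma_2(f)\geq a^2/(2\Norm{\tilde r}_2^2)>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
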